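\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\hypersetup{allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Entanglement Dynamics from Arbitrary Initial States]{Entanglement Dynamics of Disordered XY Chains\\ from Arbitrary Initial States}
\author{Claude}
\date{Autonomous unpublished manuscript}

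\begin{abstract}
We prove that the dynamics of a localized quantum XY chain changes the entanglement of every initial state by a bounded amount, uniformly in time and system size. This answers a question of Abdul-Rahman, Nachtergaele, Sims and Stolz. We also lower the decay exponent required of the one-particle dynamics from $\beta>6$ to $\beta>2$, which is optimal for general random couplings. For the anisotropic chain in an i.i.d.\ field with a bounded, compactly supported density, away from the Ising point, we remove the localization hypothesis: the dynamical area law holds if and only if the chain is not critical. At criticality, the largest entanglement generated from product states up to time $T$ is at least of order $\log\log T$.
\end{abstract}

\maketitle

Keywords: XY Spin Chain, Area Law, R\'enyi Entropy, Anderson Localization

\vskip .3cm

MSC: 82B44

\allowdisplaybreaks

\section{Introduction}\label{sec:intro}

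\subsection{Motivation and Context}

This paper determines how much entanglement the dynamics of an XY chain can create when nothing is assumed about the initial state. The answer is governed by the trace norm of the part of the one-particle propagator that crosses the cut. We use this to prove an area law for all initial states, and to find exactly where that law breaks down in the anisotropic random-field chain.

The closest earlier work is by Abdul-Rahman, Nachtergaele, Sims and Stolz \cite{ANSS}. They showed that entanglement stays bounded for all times when the initial state is a product of eigenstates of subchains. Their hypotheses are bounded i.i.d.\ parameters, simple spectrum, and decay of the eigenfunction correlator with a power $\beta>6$. Their proof, like those of the static area laws in \cite{PS,ARS}, computes the entropy from a correlation matrix and therefore needs a quasi-free state. They asked whether the bound survives for products of general pure states, or whether such states can produce slow growth. The propagation bounds of \cite{BO,HSS} do not depend on the state, but to our knowledge they have not led to an entanglement bound that is uniform in time. We show that there is no growth.

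A second restriction in \cite{ANSS} is the localization hypothesis itself. It is classical for the isotropic chain in a random field. For the anisotropic chain it is known at large disorder \cite{ESS} and when a strong field opens a gap at zero energy \cite{CS}. Chapman and Stolz \cite{CS} proved localization on compact sets of non-zero energies and left open what happens near zero, where the transfer matrices become reducible. For related chiral models with random hopping, Shapiro \cite{Shapiro} obtained fractional moment bounds at each fixed energy, including zero away from criticality. A statement about all states needs a bound that is uniform in the energy. We prove such a bound for all non-critical parameters, up to a bounded expected number of exceptional eigenvectors. The exception is necessary. At weak fields the edge modes of \cite{Kitaev} tunnel through the whole chain, and we show that the hypothesis of \cite{ANSS} is then false, although the area law holds.

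At criticality the chain is expected to flow to Fisher's infinite-randomness fixed point \cite{Fisher}. For such chains, renormalization and numerics predict ground state entanglement of order $\log n$ \cite{RM} and growth of order $\log\log t$ after a quench \cite{ISL}. One-particle transport at the corresponding point of the random hopping model is studied in \cite{MSB}. We prove lower bounds of both orders.

\subsection{The Model and Main Results}

On $\Lambda=[1,n]=\{1,\dots,n\}$ let
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^{n-1}\mu_j\big[(1+\gamma_j)\sigma_j^x\sigma_{j+1}^x+(1-\gamma_j)\sigma_j^y\sigma_{j+1}^y\big]-\sum_{j=1}^n\nu_j\sigma_j^z
\end{equation}
act on $\cH=(\C^2)^{\otimes n}$, with real parameters, and write $\psi_t=e^{-itH}\psi$.

A subset $\Lambda_0\subset\Lambda$ and its complement give a decomposition $\cH=\cH_1\otimes\cH_2$. Let $\partial\Lambda_0$ be the set of bonds $\{j,j+1\}\subset\Lambda$ with exactly one site in $\Lambda_0$. For a unit vector $\psi$ with reduced state $\rho=\Tr_{\cH_2}|\psi\rangle\langle\psi|$, the R\'enyi entanglement entropies are
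\[
\cE_\alpha(\psi)=\frac1{1-\alpha}\log\Tr\rho^\alpha,\qquad 0<\alpha\le\infty .
\]
The cases $\alpha=1,\infty$ are defined as limits, so $\cE_1$ is the von Neumann entropy. Throughout,
\[
p=\min\{1,2\alpha\},
\]
and $\|\cdot\|_q$ is the Schatten (quasi-)norm.

Let $D$ be the tridiagonal $n\times n$ matrix with
\[
D_{jj}=-\nu_j,\qquad D_{j+1,j}=\mu_j(1+\gamma_j),\qquad D_{j,j+1}=\mu_j(1-\gamma_j).
\]
The one-particle Hamiltonian is
\begin{equation}\label{eq:M}
M=\begin{pmatrix}0&D\\ D^T&0\end{pmatrix}.
\end{equation}
It acts on pairs $\phi=(u,v)$. We group the coordinates as $\phi_j=(u_j,v_j)$, so that functions of $M$ have $2\times2$ blocks indexed by sites. Conjugation at each site by $(\sigma^x+\sigma^z)/\sqrt2$ turns $M$ into the matrix used in \cite{ANSS}.

For random parameters, \emph{dynamical localization} will mean that
\begin{equation}\label{eq:dynloc}
\E\Big(\sup_{t\in\R}\|(e^{-itM})_{jk}\|\Big)\le F(|j-k|)
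\end{equation}
for all $n,j,k$, with $F$ non-increasing. \emph{Eigencorrelator localization}, the hypothesis of \cite{ANSS}, is the stronger bound in which the supremum runs over all $f(M)$ with $|f|\le1$.

\begin{thm}\label{thm:all}
Let the parameters in \eqref{eq:H} have any joint distribution for which \eqref{eq:dynloc} holds. Then for all $0<\alpha\le\infty$, all $n$ and all $\Lambda_0\subset\Lambda$,
\begin{equation}\label{eq:all}
\E\Big(\sup_{t\in\R,\ \|\psi\|=1}\big|\cE_\alpha(\psi_t)-\cE_\alpha(\psi)\big|\Big)\le|\partial\Lambda_0|\Big(4+64\sum_{r=1}^\infty\big(rF(r)\big)^p\Big).
\end{equation}
\end{thm}

For $F(r)=C(1+r)^{-\beta}$ the series converges when $\beta>1+1/p$. For the von Neumann entropy, and for every $\alpha\ge1/2$, this reads $\beta>2$. Since $\cE_\alpha(\psi^{(1)}\otimes\psi^{(2)})=0$, the theorem answers the question of \cite{ANSS}. A product state whose factors straddle the cut obeys an area law at all times exactly when it does so at time zero. The supremum is inside the expectation, so the initial state may depend on the disorder.

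Our second result has no localization hypothesis. It concerns the \emph{random-field chain}:
\begin{equation}\label{eq:rf}
\begin{gathered}
\mu_j=1,\qquad \gamma_j=\gamma\in(0,1)\cup(1,\infty),\\
\nu_j\ \text{i.i.d.\ with a bounded, compactly supported density.}
\end{gathered}
\end{equation}
Other constant couplings $\mu\neq0$ and negative $\gamma\ne-1$ reduce to this case by scaling and a spin rotation. Put
\begin{equation}\label{eq:B}
\omega=|1-\gamma^2|^{1/2},\quad \varsigma=\operatorname{sgn}(1-\gamma),\quad g=\frac12\log\frac{1+\gamma}{|1-\gamma|},\quad
B_j=\begin{pmatrix}\nu_j/\omega&-\varsigma\\1&0\end{pmatrix},
\end{equation}
and let $L=\lim_N N^{-1}\E\log\|B_N\cdots B_1\|$. We call the chain \emph{critical} if $L=g$. In the physics literature this equation describes the boundary of the topological phase, see \cite{DSV}. If the field is multiplied by a coupling constant, then $L$ varies continuously \cite{FK} from $0$ to $\infty$. Thus $L<g$ at weak fields, $L>g$ at strong fields, and critical chains exist.

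\begin{thm}\label{thm:rf}
Assume \eqref{eq:rf} and let $0<\alpha\le\infty$.

\textup{(a)} If $L\ne g$, there is $C<\infty$ such that, for all $n$ and all $\Lambda_0\subset\Lambda$,
\[
\E\Big(\sup_{t\in\R,\ \|\psi\|=1}\big|\cE_\alpha(\psi_t)-\cE_\alpha(\psi)\big|\Big)\le C|\partial\Lambda_0| .
\]

\textup{(b)} If $L=g$, there are $c>0$ and $C<\infty$ such that, for $\Lambda_0=[1,a]$ with $1\le a\le n/2$ and all $T\ge3$,
\[
\E\Big(\sup_{0\le t\le T}\ \sup_{\psi=\psi^{(1)}\otimes\psi^{(2)}}\cE_\alpha(\psi_t)\Big)\ge c\min\{\log a,\log\log T\}-C .
\]
\end{thm}

For the initial states treated in \cite{ANSS} we obtain the following.

\begin{cor}\label{cor:eig}
Assume either \eqref{eq:rf} with $L\neq g$, or that the parameters are stationary, $H$ is almost surely simple for every $n$, and eigencorrelator localization holds with $\sum_r rF(r)<\infty$. Then there is $C<\infty$ such that
\[
\E\Big(\sup_{t,\psi}\cE_1(\psi_t)\Big)\le C
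\]
for all $n$, all intervals $\Lambda_0$, and all partitions of $\Lambda$ into intervals $\Lambda_1,\dots,\Lambda_m$. Here $\psi$ ranges over all products of eigenstates of the chains on $\Lambda_1,\dots,\Lambda_m$.

Under \eqref{eq:rf} with $L=g$ this conclusion fails: the ground state $\psi$ of $H$ satisfies $\E\,\cE_1(\psi)\ge c\log a-C$ for $\Lambda_0=[1,a]$, $a\le n/2$.
\end{cor}

The next statement shows that the exponent $2$ in Theorem~\ref{thm:all} is optimal, and that Theorem~\ref{thm:rf}(a) is not a special case of Theorem~\ref{thm:all}.

\begin{prop}\label{prop:sharp}
\textup{(a)} There is an isotropic chain with bounded stationary parameters that satisfies eigencorrelator localization with $F(r)=3(1+r)^{-2}$ and has
\[
\E\Big(\sup_t\ \sup_{\psi=\psi^{(1)}\otimes\psi^{(2)}}\cE_\alpha(\psi_t)\Big)\ge c\log a-C
\]
for all $\alpha$ and $\Lambda_0=[1,a]$, $a\le n/2$.

\textup{(b)} Under \eqref{eq:rf} with $L<g$, the bound \eqref{eq:dynloc} fails for every $F$ with $\sum_r rF(r)<\infty$.
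\end{prop}

The link between the spin chain and $M$ is a deterministic estimate. Let $P$ be the projection onto the one-particle coordinates in $\Lambda_0$, let $Q=1-P$, and set
\[
K_t=Qe^{-2itM}P .
\]

\begin{thm}\label{thm:det}
For all real parameters and all $\Lambda_0$, $\alpha$, $t$ and unit vectors $\psi$,
\begin{equation}\label{eq:upper}
|\cE_\alpha(\psi_t)-\cE_\alpha(\psi)|\le2\|K_t\|_p^p+4|\partial\Lambda_0| .
\end{equation}
If $\Lambda_0=[1,a]$ with $a\le n/2$, the last term can be omitted. In that case there is $c>0$, depending only on $\alpha$, such that for all $T\ge0$
\begin{align}
\sup_{0\le t\le T}\ \sup_{\|\psi\|=1}|\cE_\alpha(\psi_t)-\cE_\alpha(\psi)|&\ge c\sup_{0\le t\le T}\|K_t\|_p^p,\label{eq:lower1}\\
\sup_{0\le t\le T}\ \sup_{\psi=\psi^{(1)}\otimes\psi^{(2)}}\cE_\alpha(\psi_t)&\ge c\sup_{0\le t\le T}\|K_t\|_2^2 .\label{eq:lower2}
\end{align}
\end{thm}

Some questions remain. Theorem~\ref{thm:rf} does not cover $\gamma=1$ or singular field distributions. In its part (b) the product state is chosen according to the disorder and to $T$, and we prove no matching upper bound. The example in Proposition~\ref{prop:sharp}(a) is not i.i.d.

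Section~\ref{sec:maj} sets up the Majorana form of the dynamics. Theorems~\ref{thm:det} and~\ref{thm:all} are proved in Section~\ref{sec:ent}, and Theorem~\ref{thm:rf}(a) in Section~\ref{sec:loc}. Section~\ref{sec:crit} contains the proofs of Theorem~\ref{thm:rf}(b), Corollary~\ref{cor:eig} and Proposition~\ref{prop:sharp}. The results on random matrix products that we quote are stated in Section~\ref{sec:rmp}. Constants $c,C$ may change from line to line and never depend on $n$.

\section{On the Majorana Form of the Dynamics}\label{sec:maj}

The Jordan--Wigner operators $w_j^x=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^x$ and $w_j^y=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^y$ are anticommuting self-adjoint unitaries. For $f=(u,v)\in\R^{2n}$ put $w(f)=\sum_j(u_jw_j^x+v_jw_j^y)$, so that $\{w(f),w(f')\}=2\langle f,f'\rangle$. From
\[
\sigma_j^z=-iw_j^xw_j^y,\qquad \sigma_j^x\sigma_{j+1}^x=iw_{j+1}^xw_j^y,\qquad\sigma_j^y\sigma_{j+1}^y=iw_j^xw_{j+1}^y
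\]
we get $H=-i\sum_{j,k}D_{jk}w_j^xw_k^y$ and $-i[H,w(u,v)]=w(-2Dv,2D^Tu)$. Hence
\begin{equation}\label{eq:R}
e^{-itH}w(f)e^{itH}=w(R_tf),\qquad R_t=\exp\left(2t\begin{pmatrix}0&-D\\D^T&0\end{pmatrix}\right).
\end{equation}
The orthogonal matrix $R_t$ is conjugate to $e^{-2itM}$ by the map $(u,v)\mapsto(u,iv)$, which commutes with $P$. So $QR_tP$ and $K_t$ have the same singular values.

We next adapt the Jordan--Wigner strings to $\Lambda_0$. Let $w_1$ and $w_2$ be defined like $w$ on $\cH_1$ and $\cH_2$, with strings running only over $\Lambda_0$ and $\Lambda\setminus\Lambda_0$, respectively. Put $Z=\prod_{k\in\Lambda_0}\sigma_k^z$, $n_j=(1-\sigma_j^z)/2$, and
\[
V=\prod_{j\notin\Lambda_0,\ k\in\Lambda_0,\ j<k}(-1)^{n_jn_k}=V^*=V^{-1}.
\]
Conjugation by $(-1)^{n_jn_k}$ multiplies $\sigma_j^{x,y}$ by $\sigma_k^z$ and $\sigma_k^{x,y}$ by $\sigma_j^z$. Therefore $\tilde w=VwV$ satisfies
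\begin{equation}\label{eq:split}
\tilde w(e)=w_1(e)\otimes1\quad(e\in\ran P),\qquad \tilde w(f)=Z\otimes w_2(f)\quad(f\in\ran Q).
\end{equation}

Group the factors of $V$ according to the maximal interval $I\subset\Lambda_0$ that contains $k$. Let $X_I=\prod_{k\in I}\sigma_k^z$, and let $Y_I$ be the product of the $\sigma_j^z$ with $j\notin\Lambda_0$ to the left of $I$. Then
\begin{equation}\label{eq:V}
V=\prod_{I\not\ni1}\exp\Big(\frac{i\pi}4(1-X_I)\otimes(1-Y_I)\Big).
\end{equation}
There are at most $|\partial\Lambda_0|$ factors, and none if $\Lambda_0=[1,a]$.

\section{The Dynamical Entanglement Entropy of an Arbitrary State}\label{sec:ent}

In this section we prove Theorems~\ref{thm:det} and~\ref{thm:all}. Integrating an entanglement rate along a path of unitaries is a standard technique, see \cite{VMV}. Along the physical time evolution it gives a bound linear in $t$. We use a much shorter path to $e^{-itH}$, made of elementary gates.

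The first lemma treats one gate. For $\alpha\geq1/2$ it follows from \cite[Theorem 1]{Kim}, and for $\alpha=1$ already from \cite{CLVV}. We include the short proof. We will use the inequality \cite{McC}
\begin{equation}\label{eq:ptri}
\|A+B\|_p^p\le\|A\|_p^p+\|B\|_p^p,\qquad 0<p\le1 .
\end{equation}

\begin{lem}\label{lem:gate}
Let $X,Y$ be self-adjoint unitaries on $\cH_1,\cH_2$, and let $0\le\theta\le\pi/2$. Then for every unit vector $\psi$,
\[
\big|\cE_\alpha(e^{i\theta X\otimes Y/2}\psi)-\cE_\alpha(\psi)\big|\le2\sin^p\theta .
\]
\end{lem}

\begin{proof}
Let $\alpha<1/2$. If $\psi$ is regarded as a matrix, then $\Tr\rho^\alpha=\|\psi\|_p^p$, and $X\otimes Y$ preserves this quantity. The gate equals $\cos(\theta/2)+i\sin(\theta/2)X\otimes Y$. By \eqref{eq:ptri}, both the gate and its inverse increase $\Tr\rho^\alpha$ by a factor of at most $1+\sin^p\theta$. The claim follows because $1/(1-\alpha)\le2$.

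Let $\alpha\ge1/2$. By continuity in $\alpha$ we may exclude $\alpha=1,\infty$. By symmetry and continuity in $\psi$ we may assume that $\dim\cH_1\le\dim\cH_2$ and that $\rho$ is invertible. The reduced state $\rho_s$ of $e^{isX\otimes Y}\psi$ is analytic in $s$, hence invertible for all but finitely many $s\in[0,\theta/2]$. At such $s$, let $q_j$ be its eigenvalues and express $X,Y$ in the Schmidt bases. Then
\[
\frac d{ds}\Tr\rho_s^\alpha=i\alpha\sum_{j,k}\sqrt{q_jq_k}\,(q_j^{\alpha-1}-q_k^{\alpha-1})X_{jk}Y_{jk}.
\]
Write $\{q_j,q_k\}=\{me^{y},me^{-y}\}$ with $y\ge0$. Since $|\alpha-1|\le\alpha$, convexity of $\sinh$ gives
\[
\alpha\sqrt{q_jq_k}\,|q_j^{\alpha-1}-q_k^{\alpha-1}|=2\alpha m^\alpha\sinh(|\alpha-1|y)\le2|\alpha-1|m^\alpha\sinh(\alpha y),
\]
which is at most $|\alpha-1|(q_j^\alpha+q_k^\alpha)$. The row and column sums of $|X_{jk}Y_{jk}|$ are at most $1$ by Cauchy--Schwarz. Thus $|d\cE_\alpha/ds|\le2$, and the total change is at most $\theta\le2\sin\theta$.
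\end{proof}

The second lemma lifts the classical decomposition of two subspaces into principal angles to the spin chain. Its analogue for quasi-free states is in \cite{BR}, and the same angles determine the operator entanglement of a Gaussian unitary \cite{Necaise}.

\begin{lem}\label{lem:factor}
Fix $t$, and let $\sin\theta_k$, $1\le k\le2|\Lambda_0|$, be the singular values of $K_t$ on $\ran P$, with $\pi/2\ge\theta_1\ge\theta_2\ge\dots\ge0$. There are a real orthonormal basis $(e_k)$ of $\ran P$, real orthonormal vectors $f_k\in\ran Q$ for those $k$ with $\theta_k>0$, and unitaries $U_1,U_2$, such that
\begin{equation}\label{eq:factor}
Ve^{-itH}V=\cG\,(U_1\otimes U_2),\qquad \cG=\prod_{k:\,\theta_k>0}\exp\Big(\frac{\theta_k}2\tilde w(f_k)\tilde w(e_k)\Big).
\end{equation}
\end{lem}

\begin{proof}
Choose an orthonormal basis $(b_k)$ of $\ran P$ that diagonalizes $PR_t^TQR_tP$. The vectors $QR_tb_k$ are orthogonal and have lengths $\sin\theta_k$. Since $R_t$ is orthogonal, the vectors $PR_tb_k$ are orthogonal too, with lengths $\cos\theta_k$. Normalizing the non-zero ones and completing to a basis of $\ran P$, we get
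\[
R_tb_k=\cos\theta_k\,e_k+\sin\theta_k\,f_k .
\]
The factors of $\cG$ commute, and the anticommutation relations give $\cG\tilde w(e_k)\cG^*=\tilde w(R_tb_k)$. By \eqref{eq:R}, conjugation by $U=\cG^*Ve^{-itH}V$ sends $\tilde w(b_k)$ to $\tilde w(e_k)$. By \eqref{eq:split}, each of these two families generates $\mathcal B(\cH_1)\otimes1$. So $U$ induces an automorphism of $\mathcal B(\cH_1)$, which is implemented by a unitary $U_1$. Then $(U_1^*\otimes1)U$ commutes with $\mathcal B(\cH_1)\otimes1$ and has the form $1\otimes U_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By \eqref{eq:split}, $\tilde w(f_k)\tilde w(e_k)=iX\otimes Y$ with the self-adjoint unitaries $X=-iZw_1(e_k)$ and $Y=w_2(f_k)$. By Lemma~\ref{lem:gate}, the operator \eqref{eq:factor} changes $\cE_\alpha$ by at most $2\sum_k\sin^p\theta_k=2\|K_t\|_p^p$. Each factor in \eqref{eq:V} is a product unitary times a gate with $\theta=\pi/2$. Hence each of the two copies of $V$ changes $\cE_\alpha$ by at most $2|\partial\Lambda_0|$. This proves \eqref{eq:upper}.

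Now let $\Lambda_0=[1,a]$ with $a\le n/2$. Then $V=1$, which removes the last term of \eqref{eq:upper}. For the lower bounds it is enough to consider times at which $\theta_{a+1}\le\pi/4$. Indeed, if $\theta_{a+1}>\pi/4$ at time $t$, then $\theta_{a+1}=\pi/4$ at some earlier time $t'$, and
\[
\|K_{t'}\|_q^q\ge a/2\ge\tfrac14\|K_t\|_q^q\qquad(0<q\le2).
\]
Fix such a time. Extend the $f_k$ to an orthonormal system $f_1,\dots,f_{2a}$ in $\ran Q$ and put $W_k=w(f_k)w(e_k)$. For $k\le a$ set $k'=2a+1-k$ and $\vartheta_k=\theta_k+\theta_{k'}$. Then $\vartheta_k\le3\pi/4$, and $\sum_{k\le a}\vartheta_k^q\ge\frac12\|K_t\|_q^q$.

Choose a product unit vector $\Omega$ with
\[
iw(e_k)w(e_{k'})\Omega=\Omega,\qquad iw(f_k)w(f_{k'})\Omega=-\Omega\qquad(k\le a).
\]
It exists because these commuting involutions act on $\cH_1$ and $\cH_2$ separately, and $w(e_k)$ or $w(f_k)$ reverses exactly one of their signs. We have $W_kW_{k'}\Omega=-\Omega$ and $W_k^2=-1$, so $W_{k'}\Omega=W_k\Omega$. Consequently the vectors
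\[
\Omega_\chi=\prod_{k\le a}\Big(\cos\frac{\chi_k}2+\sin\frac{\chi_k}2\,W_k\Big)\Omega,\qquad\chi\in\R^a,
\]
satisfy $\cG\Omega_\chi=\Omega_{\chi+\vartheta}$. Expanding the product gives a Schmidt decomposition, since $W_k$ is a product operator that reverses the $k$th sign on both sides. Thus $\cE_\alpha(\Omega_\chi)=\sum_kh_\alpha(\chi_k)$, where $h_\alpha(x)$ is the R\'enyi entropy of $(\cos^2\frac x2,\sin^2\frac x2)$. For $\psi=(U_1\otimes U_2)^*\Omega_\chi$ we obtain
\[
\cE_\alpha(\psi_t)-\cE_\alpha(\psi)=\sum_{k\le a}\big(h_\alpha(\chi_k+\vartheta_k)-h_\alpha(\chi_k)\big).
\]
On $[0,3\pi/4]$ we have $h_\alpha(x)\ge h_\infty(x)\ge cx^2$, and $h_\alpha(x)\ge cx^{2\alpha}$ if $\alpha<1/2$. The choice $\chi=0$ therefore proves \eqref{eq:lower2}, and also \eqref{eq:lower1} for $\alpha<1/2$.

Let $\alpha\ge1/2$ and $\vartheta_k>0$, and put $m=\lceil\pi/(4\vartheta_k)\rceil$. Then $m\vartheta_k\in[\pi/4,3\pi/4]$, so $h_\alpha(m\vartheta_k)\ge c$. One of the $m$ increments of $h_\alpha$ along $0,\vartheta_k,\dots,m\vartheta_k$ is thus at least $c/m\ge c'\vartheta_k$. Taking $\chi_k$ to be its starting point proves \eqref{eq:lower1}.
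\end{proof}

It remains to estimate Schatten norms in terms of matrix elements.

\begin{lem}\label{lem:schatten}
Suppose that a family of random block matrices $A$ satisfies $\E\sup_A\|A_{jk}\|\le F(|j-k|)$, with $F$ non-increasing. Then for $0<p\le1$,
\[
\E\sup_A\|QAP\|_p^p\le32\,|\partial\Lambda_0|\sum_{r\ge1}(rF(r))^p .
\]
\end{lem}

\begin{proof}
For $m\ge0$ let $A^{(m)}$ be the part of $QAP$ with $2^m\le|j-k|<2^{m+1}$. A bond of $\partial\Lambda_0$ lies between any such $j$ and $k$. So $A^{(m)}$ has at most $4^{m+1}|\partial\Lambda_0|$ non-zero blocks, and its rank is at most $8\cdot2^m|\partial\Lambda_0|$. In particular $\E\sup\|A^{(m)}\|_1\le8\cdot4^m|\partial\Lambda_0|F(2^m)$. The inequality $\|\cdot\|_p^p\le(\operatorname{rank})^{1-p}\|\cdot\|_1^p$ and Jensen's inequality give
\[
\E\sup\|A^{(m)}\|_p^p\le8|\partial\Lambda_0|\,2^{m(1+p)}F(2^m)^p\le32|\partial\Lambda_0|\sum_{2^{m-1}<r\le2^m}(rF(r))^p .
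\]
Sum over $m$ using \eqref{eq:ptri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Lemma~\ref{lem:schatten} to the family $e^{-2itM}$, $t\in\R$, and insert the result into \eqref{eq:upper}.
\end{proof}

\section{Localization Through Zero Energy}\label{sec:loc}

In this section we assume \eqref{eq:rf} with $L\neq g$ and prove Theorem~\ref{thm:rf}(a). It will follow from this one-particle result.

\begin{prop}\label{prop:loc}
For each $n$ there is a spectral projection $\Pi$ of $M$ such that
\[
\E\tr\Pi\le C,\qquad \E\sup_{|f|\le1}\big\|\big(f(M)(1-\Pi)\big)_{jk}\big\|\le Ce^{-c\sqrt{|j-k|}} .
\]
\end{prop}

We combine an a priori fractional moment bound with a finite-volume criterion, in the spirit of \cite{ASFH,Shapiro}, and finish with a two-box argument as in \cite{vDK}. The a priori bound diverges as $E\to0$, but only like a power of $|E|$. Hyperbolicity at $E=0$ makes up for this loss on a length of order $\log(1/|E|)$.

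\subsection{Transfer matrices}

Extend the field to an i.i.d.\ sequence on $\Z$, and let $E_*\geq1$ be a deterministic bound for $\|M\|$. Put $\tau_\pm=1\pm\gamma$. The eigenvalue equation reads
\begin{equation}\label{eq:ev}
\tau_+v_{j-1}-\nu_jv_j+\tau_-v_{j+1}=Eu_j,\qquad \tau_-u_{j-1}-\nu_ju_j+\tau_+u_{j+1}=Ev_j .
\end{equation}
For $\Phi_j=(\phi_j,S\phi_{j+1})\in\R^4$ this becomes $\Phi_j=A_j\Phi_{j-1}$, where $A_j=e^{\nu_j\cN}A$ and
\[
S=\begin{pmatrix}0&\tau_-\\\tau_+&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&S^{-1}\\-S^T&ES^{-1}\end{pmatrix},\qquad
\cN=\begin{pmatrix}0&0\\\sigma^x&0\end{pmatrix}.
\]
The $A_j$ are symplectic for $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. They and their inverses are uniformly bounded for $|E|\le E_*$. A \emph{frame} is a $4\times2$ matrix whose columns form an orthonormal basis of a Lagrangian plane.

\begin{lem}\label{lem:trans}
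There are $C,\kappa>0$ such that, for $0<|E|\le E_*$ and all frames $Y,Y'$,
\[
q=\det\big(Y'^{\,T}A_{24}\cdots A_1Y\big)\quad\text{satisfies}\quad\E|q|^{-s}\le C|E|^{-\kappa s},\qquad0<s\le1/4 .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Let $E\ne0$ and $\cN_k=A^{-k}\cN A^k$. We claim that any four consecutive $\cN_k$ generate the Lie algebra $\mathfrak{sp}(4,\R)$. By conjugation it suffices to take $k=-1,0,1,2$. Identify $X\in\mathfrak{sp}(4,\R)$ with the quadratic form $\frac12\Phi_0^TJX\Phi_0$, so that commutators become Poisson brackets up to sign. Then $\cN_k$ is the form $u_kv_k$, evaluated on the solution of \eqref{eq:ev} with $\nu\equiv0$. In the coordinates $\Phi_0=(x_1,x_2,y_1,y_2)$, the four forms are non-zero multiples of
\[
(Ex_1-y_1)(Ex_2-y_2),\quad x_1x_2,\quad y_1y_2,\quad\Big(\frac{Ey_1}{\tau_-}-\tau_-x_1\Big)\Big(\frac{Ey_2}{\tau_+}-\tau_+x_2\Big).
\]
Since $E\ne0$ and $\tau_+^2\ne\tau_-^2$, their span contains $x_1x_2$, $y_1y_2$, $x_1y_2$ and $x_2y_1$. Brackets of these give $x_i^2$ and $y_i^2$, and then $x_iy_i$. This proves the claim.

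\emph{Step 2.} For $E\neq0$, the polynomial $q(\nu_1,\dots,\nu_{24})$ is not identically zero. To see this, write $A_{24}\cdots A_1=A^{24}e^{\nu_{24}\cN_{24}}\cdots e^{\nu_1\cN_1}$ and set
\[
\mathcal W_k=\operatorname{span}\big\{\wedge^2(e^{\nu_k\cN_k}\cdots e^{\nu_1\cN_1}Y):\nu\in\R^k\big\}\subset\wedge^2\R^4,
\]
where $\wedge^2$ is the exterior product of the two columns. These spaces increase with $k$ and have dimensions between $1$ and $6$. So $\mathcal W_k=\mathcal W_{k+4}$ for some $k\le20$. This space is invariant under $e^{\nu\cN_i}$ for $k<i\le k+4$ and all real $\nu$. By Step 1 it is invariant under the connected group $\mathrm{Sp}(4,\R)$. That group is transitive on Lagrangian planes, so the span of the vectors $\wedge^2(A_{24}\cdots A_1Y)$ contains $\wedge^2Y'$. Since $q=\langle\wedge^2Y',\wedge^2(A_{24}\cdots A_1Y)\rangle$, we get $q\not\equiv0$.

\emph{Step 3.} Let $[q]$ be the largest modulus of a coefficient of $q$. It is a continuous semialgebraic function of $(E,Y,Y')$ on a compact semialgebraic set, and it can vanish only where $E=0$. \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR} states that two such functions $f_1,f_2$ with $f_1^{-1}(0)\subset f_2^{-1}(0)$ obey $|f_2|^\kappa\le C|f_1|$ for some $\kappa$ and $C$. Hence $[q]\ge c|E|^\kappa$.

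A non-zero polynomial $h(\nu)=h_0\prod_i(\nu-\zeta_i)$ of degree at most $2$ satisfies $[h]\le|h_0|\prod_i(1+|\zeta_i|)$. Our assumption on the density gives $\E|\nu_1-\zeta|^{-1/2}\le C(1+|\zeta|)^{-1/2}$ for all $\zeta\in\C$. By Cauchy--Schwarz, $\E|h(\nu_1)|^{-1/4}\le C[h]^{-1/4}$. Now $q$ has degree at most $2$ in each variable. Integrate one variable at a time, always keeping the coefficient that contains the largest monomial coefficient. This gives $\E|q|^{-1/4}\le C[q]^{-1/4}$. Smaller $s$ follow from Jensen's inequality.
\end{proof}

For a Lagrangian plane $\cL$ define
\[
\xi_N(\cL)=\max_{0\ne\Phi\in\cL}\frac{\|\Phi\|}{\|A_N\cdots A_1\Phi\|},\qquad m_N(s,E)=\sup_{\cL}\E\,\xi_N(\cL)^s .
\]
The $A_j$ are independent and map Lagrangian planes to Lagrangian planes, so $m_{N+N'}\le m_Nm_{N'}$. For fixed $N$ and $s$, the function $m_N$ is continuous in $E$.

\begin{lem}\label{lem:apriori}
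For $0<s\le1/4$ and $0<|E|\le E_*$ we have $m_N(s,E)\le C|E|^{-\kappa s}$ for all $N$, and $m_N(s,E)\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
The bound is trivial for $N\le24$. Otherwise write
\[
A_N\cdots A_{25}=O_1\operatorname{diag}(\sigma_1,\sigma_2,\sigma_1^{-1},\sigma_2^{-1})O_2,\qquad\sigma_1\ge\sigma_2\ge1,
\]
with $O_1,O_2$ orthogonal and symplectic. The first two columns of $O_2^T$ form a frame $Y'$ with $\|A_N\cdots A_{25}x\|\ge\sigma_2\|Y'^{\,T}x\|$ for all $x$. Let $Y$ be a frame of $\cL$. The $2\times2$ matrix in Lemma~\ref{lem:trans} is bounded, so its least singular value is at least $c|q|$. Thus $\xi_N(\cL)\le C/(\sigma_2|q|)$. Conditioning on $\nu_{25},\dots,\nu_N$ gives $m_N\le C|E|^{-\kappa s}\,\E\sigma_2^{-s}$. Finally, $\sigma_2\to\infty$ almost surely by Theorem~\ref{thm:CS}.
\end{proof}

\subsection{Small energies}

Given constants $c_1,C_1>0$, call a site $j$ \emph{$\ell$-regular} if every solution of \eqref{eq:ev} with $|E|\le e^{-C_1\ell}$ satisfies
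\begin{equation}\label{eq:reg}
\|\Phi_j\|\le e^{-c_1\ell}\max\{\|\Phi_{j-\ell}\|,\|\Phi_{j+\ell}\|\}.
\end{equation}
The assumption $L\ne g$ enters only through the next lemma.

\begin{lem}\label{lem:zero}
One can choose $c_1,C_1$ so that $\PP(j\text{ is not $\ell$-regular})\le Ce^{-c_1\ell}$ for all $j$ and $\ell\ge0$.
\end{lem}

\begin{proof}
We may take $j=0$ and $\ell$ large. At $E=0$ the equations \eqref{eq:ev} decouple. The substitutions $u_i=e^{-gi}z_i$ and $v_i=(\varsigma e^{g})^iz_i$ turn each of them into
\begin{equation}\label{eq:z}
Z_i=B_iZ_{i-1},\qquad Z_i=(z_{i+1},z_i).
\end{equation}
Put $B^+=B_\ell\cdots B_1$, $B^-=B_0\cdots B_{1-\ell}$ and $\eta=|L-g|/6$. By Theorem~\ref{thm:LP}, outside an event of probability $Ce^{-c\ell}$,
\[
\|B^\pm\|\le e^{(L+\eta)\ell},\qquad\|B^+B^-\|\ge e^{2(L-\eta)\ell}.
\]
Let $\|Z_0\|=1$. The matrices $B^\pm$ have determinant $\pm1$, so they have the same norms as their inverses.

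If $L<g$, both $\|Z_\ell\|$ and $\|Z_{-\ell}\|$ are at least $e^{-(L+\eta)\ell}$. Undoing the substitution gains a factor $e^{g\ell}$ in one of the two directions.

If $L>g$, insert $1=Z_0Z_0^T+Z_0^\perp(Z_0^\perp)^T$ between $B^+$ and $B^-$. Since $\|(B^-)^TZ_0^\perp\|=\|(B^-)^{-1}Z_0\|$, we get
\[
\|B^+B^-\|\le\|Z_\ell\|\,\|B^-\|+\|B^+\|\,\|Z_{-\ell}\|.
\]
So $\max_\pm\|Z_{\pm\ell}\|\ge\frac12e^{(L-3\eta)\ell}$, and undoing the substitution loses at most a factor $e^{g\ell}$.

Apply this to whichever of $(u_1,u_0)$ and $(v_1,v_0)$ is longer. In both cases, all solutions at $E=0$ satisfy $\max_\pm\|\Phi_{\pm\ell}\|\ge ce^{3\eta\ell}\|\Phi_0\|$. Passing from energy $0$ to $E$ changes a product of $\ell$ transfer matrices, or of their inverses, by at most $C^\ell|E|$. This is at most $1$ for $|E|\le e^{-C_1\ell}$ if $C_1$ is large, and \eqref{eq:reg} follows for small $c_1$.
\end{proof}

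Let $M_I$ be the restriction of $M$ to an interval $I$, and let $G_I(E)=(M_I-E)^{-1}$.

\begin{lem}\label{lem:green}
There is $s>0$ with the following property. If $|I|\ge24$, $j\in I$, $e$ is an endpoint of $I$, and $0<|E|\le E_*$, then $G_I(E)$ exists almost surely and
\[
\E\|G_I(E)_{je}\|^{s/2}\le C|E|^{-\kappa s}\exp\Big(-\frac{c|j-e|}{\log(2+1/|E|)}\Big).
\]
\end{lem}

\begin{proof}
Fix $0<s\le1/8$ with $\kappa sC_1<c_1/2$, and an integer $k>2\kappa C_1/c_1$. For small $|E|$ put $\ell=\lfloor C_1^{-1}\log(1/|E|)\rfloor$ and $N=k\ell$.

Suppose that the sites $\ell,2\ell,\dots,(2k-1)\ell$ are $\ell$-regular. Starting at $N$, the norm of a non-zero solution grows by a factor $e^{c_1\ell}$ over a step of length $\ell$ in some direction. By \eqref{eq:reg} it must then keep growing at this rate in the same direction. Hence $\|\Phi_N\|\le e^{-c_1N}\max\{\|\Phi_0\|,\|\Phi_{2N}\|\}$, and so
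\[
\xi_{2N}(\cL)\le e^{-c_1N}\xi_N(\cL)\max\{1,\xi_{2N}(\cL)\}.
\]
Use Cauchy--Schwarz on this event and on its complement, together with Lemma~\ref{lem:zero} and Lemma~\ref{lem:apriori} at exponent $2s$. The result is
\[
m_{2N}(s,E)\le C|E|^{-2\kappa s}e^{-c_1sk\ell}+C|E|^{-\kappa s}e^{-c_1\ell/2}.
\]
Since $1/|E|\le e^{C_1(\ell+1)}$, the choice of $s$ and $k$ makes the right side tend to $0$ with $E$. It is therefore at most $1/2$ for $0<|E|\le E_0$, for some $E_0>0$.

By Lemma~\ref{lem:apriori}, continuity and compactness, the set $E_0\le|E|\le E_*$ is covered by finitely many sets $\{E:m_N(s,E)<1/2\}$. So for every $0<|E|\le E_*$ there is $1\le N(E)\le C\log(2+1/|E|)$ with $m_{N(E)}\le1/2$. Submultiplicativity and Lemma~\ref{lem:apriori} give
\begin{equation}\label{eq:mN}
m_N(s,E)\le C|E|^{-\kappa s}2^{-N/N(E)}\qquad\text{for all }N\ge0 .
\end{equation}

Now let $I=[l,e]$ and let $(M_I-E)\phi=\delta_e\otimes x$ with $x\in\R^2$. With $\phi_{l-1}=0$ and $S\phi_{e+1}=-x$, this is a solution of \eqref{eq:ev} on $I$. The vector $\Phi_i$ lies in the Lagrangian plane $\cL_i=A_i\cdots A_l(0\oplus\R^2)$, which is independent of $\nu_{i+1},\nu_{i+2},\dots$. Form the determinant $q$ from the last $24$ transfer matrices, a frame $Y$ of $\cL_{e-24}$, and the standard frame $Y'$ of $0\oplus\R^2$. Then $\|x\|=\|Y'^{\,T}\Phi_e\|\ge c|q|\,\|\Phi_e\|$. Since $q\ne0$ almost surely, $M_I-E$ is almost surely invertible. Moreover $\|G_I(E)_{je}\|\le C\xi/|q|$, where $\xi$ is defined like $\xi_{e-j}$ from $\cL_j$ and $A_e\cdots A_{j+1}$. Cauchy--Schwarz, \eqref{eq:mN} and Lemma~\ref{lem:trans} give the claim.

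The map $\phi_i\mapsto\sigma^x\phi_{l+e-i}$ only reverses the order of the fields in $M_I$. This gives the claim for the left endpoint.
\end{proof}

\subsection{The eigenfunction correlator}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
For a small $\varepsilon>0$, fixed below, put
\[
\ell(r)=\lfloor\varepsilon\sqrt r\rfloor,\qquad\delta(r)=e^{-C_1\ell(r)},\qquad\Pi=\chi_{[-\delta(n/2),\,\delta(n/2)]}(M).
\]
Let $\phi$ run through a real orthonormal eigenbasis of $M$. With $\phi_0=\phi_{n+1}=0$, each $\phi$ solves \eqref{eq:ev} on $\Lambda$, and $\sum_\phi\|\phi_i\|^2\le2$ for all $i$.

Let $\ell_j=\min\{j,n-j,\ell(n/2)\}$. If $j$ is $\ell_j$-regular, then squaring \eqref{eq:reg} and summing over $\phi\in\ran\Pi$ gives $\tr\Pi_{jj}\le Ce^{-2c_1\ell_j}$. Otherwise $\tr\Pi_{jj}\le2$. Hence $\E\tr\Pi\le C\sum_je^{-c_1\ell_j}\le C$.

For the second bound it suffices to estimate the expectation of
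\[
\Xi=\sum_{\phi\perp\ran\Pi}\|\phi_j\|\,\|\phi_k\|\le2
\]
when $r=k-j$ is large. We treat two ranges of energies.

\emph{Energies $|E|\ge\delta(r)$.} For $i\in\{j,k\}$ let $I_i$ consist of the sites of $\Lambda$ within distance $\lfloor r/3\rfloor$ of $i$. Put $b_i(E)=\sum_e\|G_{I_i}(E)_{ie}\|_2^2$, summed over the endpoints $e$ of $I_i$ that have a neighbor in $\Lambda\setminus I_i$. These endpoints have $|e-i|=\lfloor r/3\rfloor$. Define
\[
\cR_i=\big\{E:\ \delta(r)\le|E|\le E_*,\ \text{and}\ E\in\sigma(M_{I_i})\ \text{or}\ b_i(E)\ge e^{-\sqrt r}\big\}.
\]
By Lemma~\ref{lem:green} and Markov's inequality, for every fixed $E$ and large $r$,
\[
\PP(E\in\cR_i)\le C\exp\big((s/4+\kappa sC_1\varepsilon-c/\varepsilon)\sqrt r\big)\le Ce^{-\sqrt r},
\]
where $c$ does not depend on $\varepsilon$ and the last step fixes $\varepsilon$.

The function $b_i$ is rational of degree $O(r)$ and vanishes at infinity. So $\cR_i$ is a union of $O(r)$ closed intervals, some of which may be points. If $\cR_j$ meets $\cR_k$, then a left endpoint of one of these sets lies in the other. The two sets are independent because $I_j\cap I_k=\emptyset$. Hence
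\[
\PP(\cR_j\cap\cR_k\ne\emptyset)\le Cre^{-\sqrt r}.
\]
Suppose they are disjoint. Then each eigenvalue with $|E|\ge\delta(r)$ avoids $\cR_i$ for $i=j$ or $i=k$. The vector $(M_{I_i}-E)\phi|_{I_i}$ is supported at the endpoints $e$ and is bounded by the values of $\phi$ at their outer neighbors $i'$. Therefore
\begin{equation}\label{eq:small}
\|\phi_i\|\le Ce^{-c\sqrt r}\sum_{i'}\|\phi_{i'}\| .
\end{equation}

\emph{Energies $\delta(n/2)<|E|<\delta(r)$.} This range is empty unless $r<n/2$. In that case, since $r>2\ell(r)$, some $i\in\{j,k\}$ lies in $[\ell(r),n-\ell(r)]$. This site is $\ell(r)$-regular outside an event of probability $Ce^{-c\sqrt r}$. If it is regular, \eqref{eq:small} holds with $i'\in\{i\pm\ell(r),\,i\pm\ell(r)+1\}$.

Thus, outside an event of probability $Ce^{-c\sqrt r}$, every $\phi$ occurring in $\Xi$ satisfies \eqref{eq:small} for $i=j$ or $i=k$, with $i'$ in a fixed set of at most eight sites. Cauchy--Schwarz in $\phi$ then gives $\Xi\le Ce^{-c\sqrt r}$. On the exceptional event we use $\Xi\le2$.
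\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rf}\textup{(a)}]
For $|f|\le1$, the operator $Qf(M)\Pi P$ is a contraction of rank at most $\tr\Pi$. By \eqref{eq:ptri}, Proposition~\ref{prop:loc} and Lemma~\ref{lem:schatten},
\begin{equation}\label{eq:fM}
\E\sup_{|f|\le1}\|Qf(M)P\|_p^p\le C|\partial\Lambda_0| .
\end{equation}
(The left side vanishes if $\partial\Lambda_0$ is empty.) Now apply \eqref{eq:upper}.
\end{proof}

\section{Long-Distance Tunneling and Unbounded Entanglement}\label{sec:crit}

Our lower bounds come from pairs of eigenvectors that $P$ couples strongly. Let $\phi^{(i)}$ be an orthonormal eigenbasis of $M$ with eigenvalues $E_i$. By unitarity,
\[
\|K_t\|_2^2=\tfrac12\|[P,e^{-2itM}]\|_2^2=\sum_{i,i'}\big(1-\cos2t(E_i-E_{i'})\big)|\langle\phi^{(i)},P\phi^{(i')}\rangle|^2 .
\]
Averaging over $t\in[0,T]$ yields
\begin{equation}\label{eq:avg}
\sup_{0\le t\le T}\|K_t\|_2^2\ge\frac12\sum_{|E_i-E_{i'}|\ge1/T}|\langle\phi^{(i)},P\phi^{(i')}\rangle|^2 .
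\end{equation}

For the random-field chain we find such pairs from the extrema of a random potential, as the picture of \cite{Fisher} suggests. Let $z$ solve \eqref{eq:z} with $z_0=0$ and $z_1=1$, and set
\[
\Sigma_j=gj-\log\|Z_{j-1}\| .
\]

\begin{lem}\label{lem:inverse}
Assume \eqref{eq:rf}. With probability $1-O(1/n)$, for all $1\le k\le j\le n$,
\[
\log|(D^{-1})_{jk}|=\Sigma_j-\Sigma_k+O(\log n),\qquad|(D^{-1})_{kj}|=e^{-2g(j-k)}|(D^{-1})_{jk}| .
\]
\end{lem}

\begin{proof}
All restrictions $D_I$ to intervals are almost surely invertible. The three-term recurrence for determinants gives $\det D_{[1,j]}=(-\omega)^jz_{j+1}$. Since $\tau_+=\omega e^g$ and $|\tau_-|=\omega e^{-g}$, Cramer's rule gives the second identity, as well as
\[
|(D^{-1})_{jk}|=e^{g(j-k)}\,|z_k/z_j|\,|(D^{-1})_{jj}| .
\]
For $j\in I$, the number $1/(D_I^{-1})_{jj}$ is $-\nu_j$ plus a term independent of $\nu_j$. Thus $\PP(|(D_I^{-1})_{jj}|>n^2)\le Cn^{-2}$. With probability $1-O(1/n)$, all the numbers
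\[
(D^{-1})_{jj},\qquad d_j^-=(D_{[1,j]}^{-1})_{jj},\qquad d_j^+=(D_{[j,n]}^{-1})_{jj}
\]
therefore have modulus at most $n^2$. Put $d_0^-=d_{n+1}^+=0$. The identity $1/(D^{-1})_{jj}=-\nu_j-\tau_+\tau_-(d_{j-1}^-+d_{j+1}^+)$ then gives $\log|(D^{-1})_{jj}|=O(\log n)$. Finally, $|z_{j-1}/z_j|=\omega|d_{j-1}^-|$ gives $\log|z_j|=\log\|Z_{j-1}\|+O(\log n)$.
\end{proof}

\begin{lem}\label{lem:scale}
Assume \eqref{eq:rf} with $L=g$, let $\Lambda_0=[1,a]$ with $a\le n/2$, and put $J_N=[e^{-3\sqrt N},e^{-\sqrt N}]$. There are $N_0$ and $c_0>0$ such that, for $N_0\le N\le a/2$,
\[
\PP\big(\|\chi_{J_N}(M)\,P\,\chi_{-J_N}(M)\|_2\ge1/3\big)\ge c_0 .
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the continuous function on $[0,4]$ with $\varphi(0)=0$, slope $1$ on $[1,3]$, and slope $-4$ elsewhere. Put $\Delta(x,y)=\varphi(\max\{x,y\})-\varphi(\min\{x,y\})$. Then:
\begin{enumerate}
\item[(i)] $\Delta(x,y)\le\min\{2,|x-y|\}$, and $\Delta(1,3)=2$;
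\item[(ii)] $\Delta(x,y)\le1$ if $x$ and $y$ lie on the same side of $2$;
\item[(iii)] $\Delta(e,x)+\Delta(x,y)\le0$ for $e\in\{0,4\}$.
\end{enumerate}
For (iii) take $e=0$, by symmetry. If $x\ge1$, then $\Delta(0,x)\le-2$ and (i) applies. If $y\le x\le1$, both terms are non-positive. If $y\ge x$, the sum is $\varphi(y)\le0$.

Let $I=[a-2N+1,a+2N]$, relabel its sites as $1,\dots,4N$, and define $\Sigma$ from the fields in $I$. Since $L=g$, Theorem~\ref{thm:LP} shows that $\Sigma/\sqrt N$ converges to a non-degenerate Brownian motion on $[0,4]$. Such a motion stays within $1/40$ of $\varphi$ with positive probability. By Lemma~\ref{lem:inverse}, there is $c_0>0$ such that for large $N$, with probability at least $c_0$,
\begin{equation}\label{eq:tube}
\Big|\log|(D_I^{-1})_{jk}|-\sqrt N\,\Delta(j/N,k/N)\Big|\le\sqrt N/10\qquad(k\le j).
\end{equation}
We work on this event. Error terms are uniform and refer to $N\to\infty$.

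Let $\lambda$ be the least singular value of $D_I$. Choose unit vectors with $D_Iv=\lambda u$ and $D_I^Tu=\lambda v$, so that $\phi^\pm=(u,\pm v)/\sqrt2$ are eigenvectors of $M_I$ with eigenvalues $\pm\lambda$. By (i) and \eqref{eq:tube},
\[
e^{1.9\sqrt N}\le1/\lambda\le4Ne^{2.1\sqrt N},
\]
and hence $[\lambda/2,3\lambda/2]\subset J_N$.

For $k\le j$, the blocks $(M_I^{-1})_{jk}$ and $(M_I^{-1})_{kj}$ have norm $|(D_I^{-1})_{jk}|$. From $\phi^\pm=\lambda^2M_I^{-2}\phi^\pm$ and (iii) we get
\[
\|\phi^\pm_1\|+\|\phi^\pm_{4N}\|\le C\lambda^2N^2e^{\sqrt N/5}=o(\lambda).
\]
Extend $\phi^\pm$ by zero to $\Lambda$. Then $\|(M\mp\lambda)\phi^\pm\|=o(\lambda)$, and so
\begin{equation}\label{eq:quasi}
\|\phi^\pm-\chi_{\pm J_N}(M)\phi^\pm\|=o(1).
\end{equation}

By (ii), the entries of $PD_I^{-1}P$ and $QD_I^{-1}Q$ have modulus at most $e^{1.1\sqrt N}$. By (i) and the factor $e^{-2g(j-k)}$ in Lemma~\ref{lem:inverse}, the same holds for $PD_I^{-1}Q$. Hence $\lambda\|D_I^{-1}-QD_I^{-1}P\|=o(1)$. Since $v=\lambda D_I^{-1}u$ and $u=\lambda(D_I^{-1})^Tv$, both $\|Pv\|$ and $\|Qu\|$ are $o(1)$. It follows that
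\[
\langle\phi^+,P\phi^-\rangle=\tfrac12\big(\|Pu\|^2-\|Pv\|^2\big)=\tfrac12-o(1).
\]
Together with \eqref{eq:quasi}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rf}\textup{(b)}]
The intervals $J_N$ with $N=16^m$ are disjoint. At least $c\min\{\log a,\log\log T\}-C$ of these $N$ satisfy $N_0\le N\le a/2$ and $e^{3\sqrt N}\le T$. By Lemma~\ref{lem:scale}, each of them contributes at least $c_0/18$ to the expectation of the right side of \eqref{eq:avg}. Now apply \eqref{eq:lower2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eig}]
Under \eqref{eq:rf}, $H$ is almost surely simple \cite[Appendix A]{ARS}. When $H$ is simple, the correlation matrix of an eigenstate $\psi$ is a spectral projection $\Gamma$ of $M$, and $\Gamma=\chi_{(0,\infty)}(M)$ for the ground state. For an interval $\Lambda_0$ one has $\cE_1(\psi)=-\tr P\Gamma P\log P\Gamma P$. These facts are proved in \cite{ARS}, see also \cite[Lemma 4.1 and Section 5.2]{ANSS}. The inequalities $x(1-x)\le-x\log x\le\sqrt{x(1-x)}$ give
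\begin{equation}\label{eq:static}
\|Q\Gamma P\|_2^2\le\cE_1(\psi)\le\|Q\Gamma P\|_1 .
\end{equation}

The entanglement of a product of eigenstates is the sum of the entanglements of its factors, and $\Lambda_0$ cuts at most two of the intervals $\Lambda_k$. Apply \eqref{eq:static} on these intervals, followed by Lemma~\ref{lem:schatten} or \eqref{eq:fM}. This gives $\E\sup_\psi\cE_1(\psi)\le C$. Theorem~\ref{thm:all} or Theorem~\ref{thm:rf}(a) extends the bound to all times.

For the ground state,
\[
\|Q\Gamma P\|_2^2=\tfrac12\|[P,\Gamma]\|_2^2=\|\Gamma P(1-\Gamma)\|_2^2\ge\sum_{N=16^m}\|\chi_{J_N}(M)P\chi_{-J_N}(M)\|_2^2 .
\]
If $L=g$, the expectation of this sum is at least $c\log a-C$ by Lemma~\ref{lem:scale}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) We use blocks whose eigenvectors live on mirror pairs of sites, as in the concentric-singlet chain of \cite{VRL}. Let $\gamma_j=0$. Then $D$ is symmetric, and $M$ is equivalent to $D\oplus(-D)$ by a change of basis at each site.

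For $\ell=2^m$, $m\ge1$, consider a block of $\ell$ sites with $\nu_j=\min\{j,\ell+1-j\}/\ell$ and constant coupling $\mu_j=\eta_\ell\in(0,1]$. Its Jacobi matrix has simple spectrum and commutes with the reflection. At zero coupling the spectrum is simple on the even and on the odd subspace. By perturbation theory we can choose $\eta_\ell$ so small that:
\begin{enumerate}
\item[(i)] every restriction $D'$ of the block to a subinterval has $\sup_{|f|\le1}|f(D')_{jk}|\le1/\ell$ whenever $\nu_j\ne\nu_k$;
\item[(ii)] each vector $(\delta_j\pm\delta_{\ell+1-j})/\sqrt2$ is within $1/10$ of a normalized eigenvector.
\end{enumerate}
Choose $\ell$ at random, with $\PP(\ell=2^m)=2^{-m}$. Tile $\Z$ with copies of this block, with a uniformly random offset and zero coupling between copies, and restrict to $\Lambda$. The parameters are stationary and lie in $[0,1]$.

Two sites at distance $r\ge1$ can share a block only if $\ell>r$. Given $\ell$, they are mirror images in a block with probability at most $1/\ell$. By (i),
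\[
\E\sup_{|f|\le1}\|f(M)_{jk}\|\le\sum_{\ell=2^m>r}\frac2{\ell^2}\le\frac3{(1+r)^2}.
\]
Given $4\le\ell\le a$, with probability at least $1/2$ the cut separates at least $\ell/4$ mirror pairs of a block contained in $\Lambda$. By (ii), each such pair gives two eigenvectors $\phi,\phi'$ with distinct eigenvalues and $|\langle\phi,P\phi'\rangle|\ge1/4$. Letting $T\to\infty$ in \eqref{eq:avg} gives $\sup_t\|K_t\|_2^2\ge c\ell$. Each admissible $\ell$ thus contributes a constant to the expectation, and \eqref{eq:lower2} finishes the proof.

(b) By Theorem~\ref{thm:LP}, almost surely $\Sigma_j=(g-L)j+o(n)$ uniformly in $j\le n$. By Lemma~\ref{lem:inverse}, with probability tending to one, $\|D^{-1}\|\ge e^{(g-L)n-o(n)}$, while all entries $(D^{-1})_{jk}$ outside the corner $j>2n/3$, $k\le n/3$ have modulus at most $e^{2(g-L)n/3+o(n)}$. Let $\lambda,u,v$ be the least singular value of $D$ and its singular vectors. As in the proof of Lemma~\ref{lem:scale}, $u$ is supported in the first third of $\Lambda$ and $v$ in the last third, up to errors $o(1)$. At $t=\pi/(2\lambda)$ we have $e^{-itM}(u,0)=(0,-iv)$. So \eqref{eq:dynloc} forces $n^2F(n/3)\ge1/2$ for large $n$. This is impossible for a non-increasing $F$ with $\sum_r rF(r)<\infty$.
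\end{proof}

\section{On Some Facts Concerning Products of Random Matrices}\label{sec:rmp}

We state here the two results on random matrix products used above. The first is due to Furstenberg and Le Page, see \cite{LP} and \cite[Part A]{BL}. For the invariance principle see also \cite{CDJ}, and for positivity of the variance see also \cite{BQ}.

\begin{thm}\label{thm:LP}
Let $B_j$ be bounded i.i.d.\ real $2\times2$ matrices with $|\det B_j|=1$ and top Lyapunov exponent $L$. Suppose that their support generates an unbounded group that preserves no finite union of lines. Let $x\ne0$ be fixed.
\begin{enumerate}
\item[(i)] Almost surely, $N^{-1}\log\|B_N\cdots B_1x\|\to L$.
\item[(ii)] For each $\eta>0$ there are $c,C>0$ with
\[
\PP\big(\big|\log\|B_N\cdots B_1\|-NL\big|>\eta N\big)\le Ce^{-cN}.
\]
\item[(iii)] The processes $y\mapsto N^{-1/2}\big(\log\|B_{\lfloor yN\rfloor}\cdots B_1x\|-yNL\big)$ converge in law, in the uniform topology on compact intervals, to a Brownian motion of positive variance.
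\end{enumerate}
\end{thm}

The matrices \eqref{eq:B} satisfy these hypotheses. For two different values of the field, $B(\nu)B(\nu')^{-1}$ is a non-trivial unipotent matrix, so the group is unbounded. For every $x\ne0$ the direction of $B_2B_1x$ has a non-atomic law, so no finite union of lines is invariant.

The second result is proved in \cite[Section 6]{CS}, by showing that the transfer matrices generate a Zariski-dense subgroup of the symplectic group and applying the Gol'dsheid--Margulis criterion. The operator considered there is $-M$ in a different basis at each site.

\begin{thm}\label{thm:CS}
Under \eqref{eq:rf}, for every real $E\ne0$, the second Lyapunov exponent of the matrices $A_j$ is strictly positive. In particular, the second singular value of $A_N\cdots A_1$ tends to infinity almost surely.
\end{thm}

\end{document}
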